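# A short proof of the equidistribution of grids of rings of integers in degrees 3, 4 and 5

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yifrach proved that the grids attached to rings of integers of $S_n$-fields of degree $n=3,4,5$ equidistribute. We give a short proof that treats all degrees and signatures at once. The translation part of the grid is, up to a periodic term, an analytic function of Bhargava's parameters. Permuting the embeddings shows that this function is not a polynomial, and van der Corput's one-variable estimate then gives equidistribution. The same argument determines the limit in the one exceptional case.

## 1. The theorem

Fix $n\in\{3,4,5\}$ and a signature $(r,s)$, and put $N=n-1$. Let $A=\mathbb R^r\times\mathbb C^s\cong\mathbb R^n$, with its standard Euclidean structure, its identity $1$ and its algebra trace $\operatorname{Tr}$. Put $u=1/\|1\|\in A$.

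Let $Y$ be the space of unimodular lattices in $A$ that meet $\mathbb R1$ in $\mathbb Zu$. Duality identifies $Y$ with the space of *grids*, that is, translates of unimodular lattices in $\mathbb R^N$. Let $m_Y$ be the probability measure on $Y$ invariant under the stabilizer of $1$ in $\mathrm{SL}(A)$.

An *$S_n$-field* is a number field of degree $n$ whose normal closure has Galois group $S_n$. Let $\mathcal L(X)$ be the set of images of $\mathcal O_F$ under all algebra isomorphisms $F\otimes\mathbb R\cong A$, where $F$ runs over the $S_n$-fields of signature $(r,s)$ with $|\operatorname{Disc}F|\le X$. These fields have no nontrivial automorphisms, so each contributes exactly $|\operatorname{Aut}A|$ lattices.

Fix a hyperplane $E$ with $A=\mathbb R1\oplus E$. For $\mathcal O\in\mathcal L(X)$, there is exactly one way to rescale $\mathbb R1$ and $E$ by positive factors so that $\mathcal O$ becomes a point of $Y$. Call this point $q_E(\mathcal O)$.

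For $j\ge1$, let $Y_j\subset Y$ consist of the lattices whose projection to $\mathbb R1$ along $E$ is $\frac1j\mathbb Zu$. This is a closed, connected orbit of $\mathrm{SL}(E)$, and it carries an invariant probability measure $m_j$.

**Theorem.** *As $X\to\infty$, the measures*
$$\frac1{|\mathcal L(X)|}\sum_{\mathcal O\in\mathcal L(X)}\delta_{q_E(\mathcal O)}$$
*converge weakly.*

*(a) If $E\ne\ker\operatorname{Tr}$, the limit is $m_Y$.*

*(b) If $E=\ker\operatorname{Tr}$, the limit is a convex combination $\sum_{j\mid n}w_jm_j$. The weight $w_j$ is the limiting proportion of fields with $\operatorname{Tr}\mathcal O_F=(n/j)\mathbb Z$.*

### Previous work

Terr [Te] proved that the shapes of cubic fields equidistribute, and Bhargava and Harron [BH] proved this for $n=3,4,5$. The refinement to grids is due to Yifrach [Y1]. Part (a) is his main theorem [Y1, Theorem 1.4]. Part (b) sharpens [Y1, Theorem 1.5], which allows different weights on different pieces of an orbit. Two conventions in [Y1] need adjusting for the statements to hold, as Section 4 explains. Theorem numbers and comparisons refer to the arXiv versions of [Y1] and [BH].

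The only earlier proof I know is Yifrach's. It occupies a thirty-page paper and relies on a multidimensional equidistribution theorem from the companion paper [Y2].

### What is new

The contribution is a simpler proof. As in [Y1], we study a homogeneous function of Bhargava's parameters modulo one. The sieve and the treatment of the cusp follow [BH]. The three main steps of [Y1] are replaced as follows.

- The one-line formula (2) replaces the computation with dual lattices and cross products in [Y1, Lemma 2.21].
- One symmetry argument (Lemma 1) replaces the three separate computations, one for each degree, in [Y1, Lemma 2.29]. No explicit multiplication table is needed.
- A textbook one-variable estimate, applied along coordinate lines (Lemma 2), replaces [Y2] and the absolute-continuity argument needed to apply it.

We use no result of [Y1] or [Y2], and we do not assume the equidistribution of shapes.

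## 2. Standard inputs

We need the parametrization and the count of number fields, on which [Y1] also rests, and van der Corput's estimate.

### Parametrization

| $n$ | $V$ | $k$ | $d=\dim V$ | $D$ | $\rho(g_1,g_2)$ |
|---|---|---|---|---|---|
| 3 | binary cubic forms | 1 | 4 | 1 | $\det g_1\,\det g_2\cdot g_1$ |
| 4 | pairs of ternary quadratic forms | 2 | 12 | 2 | $\det g_1\,\det g_2\cdot g_1$ |
| 5 | quadruples of alternating $5\times5$ matrices | 5 | 40 | 5 | $\det g_1\,(\det g_2)^2\cdot g_1$ |

For $K=\mathbb Z,\mathbb R,\mathbb C$, let $G_K$ be the image of $\mathrm{GL}_N(K)\times\mathrm{GL}_k(K)$ in $\mathrm{GL}(V_K)$ under the natural action. The last column defines a homomorphism $\rho:G_K\to\mathrm{GL}_N(K)$, which sends the scalar $t$ to the scalar $t^D$.

The following facts are due to Delone–Faddeev [DF], Wright–Yukie [WY] and Bhargava [B1, B2]. Uniform accounts are in [BH, §2] and, including the stabilizers, [BSW, §3].

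**(P1)** Each $v\in V_K$ defines a $K$-algebra $R_v(K)$ with basis $1,\alpha_1(v),\dots,\alpha_N(v)$, whose structure constants are fixed integer polynomials in $v$. Its discriminant $\operatorname{Disc}v$ is homogeneous of degree $d$. Write $\alpha(v)$ for the column of the $\alpha_i(v)$. Each $g\in G_K$ gives an isomorphism $\iota_g:R_{gv}(K)\to R_v(K)$ with
$$\iota_g(\alpha(gv))\equiv\rho(g)\,\alpha(v)\pmod{K1}.$$
These isomorphisms are compatible with composition and with extension of scalars.

**(P2)** Every étale algebra of rank $n$ over $K=\mathbb R$ or $\mathbb C$ is isomorphic to some $R_v(K)$. So is the ring of integers of every $S_n$-field, with $K=\mathbb Z$. For these algebras, every isomorphism $R_{v'}(K)\to R_v(K)$ equals $\iota_g$ for exactly one $g\in G_K$ with $gv=v'$. In other words, each algebra corresponds to one orbit, and its automorphism group is the stabilizer.

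Write $G=G_{\mathbb R}=\mathbb R_{>0}\times H$, where $H$ is the image of the pairs of matrices of determinant $\pm1$. The group $\Gamma=G_{\mathbb Z}$ is a lattice in $H$. The table gives $\rho(H)=\mathrm{SL}^\pm_N(\mathbb R)$ and $\rho(\Gamma)=\mathrm{GL}_N(\mathbb Z)$.

Fix $v_0\in V_{\mathbb R}$ with $|\operatorname{Disc}v_0|=1$, together with an identification $R_{v_0}(\mathbb R)=A$. Since $\dim G=d$ and $\operatorname{Aut}A$ is finite, $g\mapsto gv_0$ is a finite analytic covering of the open set $Gv_0\subset V_{\mathbb R}$.

Normalize Lebesgue measure so that $V_{\mathbb Z}$ has covolume one, and pull it back to a measure $\operatorname{vol}$ on $G$. By invariance and homogeneity, $\operatorname{vol}=t^{d-1}dt\,dh$ for a Haar measure $dh$ on $H$. Choose a fundamental domain $\mathcal F$ for $\Gamma\backslash H$ with null boundary, and put $\Omega=(0,1]\times\mathcal F$.

### Counting

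Call $v\in V_{\mathbb Z}$ *generic* if $R_v(\mathbb Z)$ is an order in an $S_n$-field. Let $U_p$ be the set of $v$ for which $R_v(\mathbb Z)$ is maximal at $p$. It is a $\Gamma$-invariant union of residue classes modulo a power of $p$. The product $\kappa$ of the densities of the $U_p$ is positive. Let $M$ be the set of generic points in $\bigcap_pU_p$.

**(C1)** The non-generic points have density zero in $V_{\mathbb Z}$.

**(C2)** The number of $\Gamma$-orbits of generic $v\notin U_p$ with $|\operatorname{Disc}v|\le X$ is $O(X/p^2)$, uniformly in $p$.

**(C3)** $\#\{g\in T\Omega:gv_0\in M\}\sim\kappa\operatorname{vol}(\Omega)\,T^d$ as $T\to\infty$.

Statement (C1) is a case of Hilbert irreducibility; see [BH, Lemma 6]. Statements (C2) and (C3) are the uniformity estimate and the total count of fields of Davenport–Heilbronn [DH] and Bhargava [B3, B4]. They appear in this form in [BH, Lemma 11 and §5], with no condition on the shape.

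### Van der Corput's estimate

Put $e(z)=e^{2\pi iz}$. Let $\ell\ge2$ and $\eta=1/(2^\ell-2)$. If $\phi$ is a real $C^\ell$ function with $\Delta\le|\phi^{(\ell)}|\le C\Delta$ on an interval $I$ of length at most $L$, where $L\ge1$, then
$$\sum_{z\in I\cap\mathbb Z}e(\phi(z))\ll_{C,\ell}L\Delta^{\eta}+L^{1-2^{2-\ell}}\Delta^{-\eta}$$
[Ti, Theorems 5.9, 5.11, 5.13]. Since $2^{2-\ell}\ge2\eta$, it follows that
$$\sum_{z\in I\cap\mathbb Z}e(\phi(z))\ll T^{1-\eta}\qquad\text{if } |I|\ll T\text{ and }|\phi^{(\ell)}|\asymp1/T\text{ on }I.\tag{1}$$

## 3. Proof of the theorem

### A formula for the grid

Let $\lambda:A\to\mathbb R$ be the linear form with kernel $E$ and $\lambda(1)=1$. Let $\pi$ be the projection onto $E$ along $\mathbb R1$. Put
$$\mu=\lambda-\tfrac1n\operatorname{Tr},\qquad a=\alpha(v_0)\in A^N,\qquad c=\mu(a)\in\mathbb R^N,$$
where maps are applied to columns entry by entry. Then $\mu(1)=0$, and $\mu=0$ exactly when $E=\ker\operatorname{Tr}$.

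Let $b$ be the positive multiple of $\pi(a)$ whose entries, together with $u$, span a unimodular lattice. For $B\in\mathrm{SL}_N^\pm(\mathbb R)$ and $x\in\mathbb T^N=\mathbb R^N/\mathbb Z^N$, let $[B,x]$ be the lattice spanned by $u$ and the entries of $Bb+xu$. This identifies
$$Y=\mathrm{GL}_N(\mathbb Z)\backslash\big(\mathrm{SL}^\pm_N(\mathbb R)\times\mathbb T^N\big).$$
The stabilizer of $1$ in $\mathrm{SL}(A)$ acts by the maps $[B,x]\mapsto[BB',x+Bx']$. Hence $m_Y$ is induced by the product of the Haar measures.

For $g\in G$ with $gv_0\in M$, put $\mathcal O_g=\iota_g(R_{gv_0}(\mathbb Z))\subset A$. By (P2), every lattice in $\mathcal L(X)$ has this form, and $\mathcal O_g=\mathcal O_{g'}$ exactly when $g'\in\Gamma g$. If $g=th$ with $t>0$ and $h\in H$, then $|\operatorname{Disc}gv_0|=t^d$. So $g\mapsto\mathcal O_g$ is a bijection from $\{g\in T\Omega:gv_0\in M\}$ onto $\mathcal L(T^d)$.

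For $v\in V_{\mathbb Z}$, put $\tau(v)=\frac1n\operatorname{Tr}\alpha(v)\in\mathbb T^N$. The traces are integer polynomials in $v$, so $\tau(v)$ depends only on $v$ modulo $n$.

The lattice $\mathcal O_g$ is spanned by $1$ and the entries of $\beta=\iota_g(\alpha(gv_0))$. Both $\pi$ and $\mu$ kill $1$, so (P1) gives $\pi(\beta)=\rho(g)\pi(a)$ and $\mu(\beta)=\rho(g)c$. Since $\beta=\pi(\beta)+\lambda(\beta)1$ and $\iota_g$ preserves traces,
$$q_E(\mathcal O_g)=[\rho(h),x(g)],\qquad x(g)=\rho(g)c+\tau(gv_0)\qquad(g=th).\tag{2}$$

### Three lemmas

**Lemma 1 (symmetry).** *Suppose $E\ne\ker\operatorname{Tr}$, and let $\xi\in\mathbb Z^N$ be a nonzero row vector. No polynomial $P$ on $V_{\mathbb R}$ satisfies $P(gv_0)=\xi\rho(g)c$ on a nonempty open subset of $G$.*

*Proof.* Suppose $P$ does. Both sides are polynomials in the entries of $(g_1,g_2)$, so the identity holds on all of $G_{\mathbb C}$. Extend $\mu$ linearly to $A\otimes\mathbb C\cong\mathbb C^n$, and let $\sigma\in S_n$ be an automorphism of this algebra. By (P2), $\sigma=\iota_{g_\sigma}$ for some $g_\sigma\in G_{\mathbb C}$ fixing $v_0$. By (P1), $\rho(g_\sigma)c=\mu(\sigma a)$. Hence, for all $g\in G$,
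$$\xi\rho(g)\,\mu(\sigma a)=P(gg_\sigma v_0)=P(gv_0)=\xi\rho(g)\,\mu(a).$$
The rows $\xi\rho(g)$ span $\mathbb C^N$, so $\mu(\sigma a)=\mu(a)$. Also $\sigma1=1$, so $\mu\circ\sigma=\mu$.

A linear form on $\mathbb C^n$ invariant under all permutations is a multiple of the trace. As $\mu(1)=0$, we get $\mu=0$, a contradiction. ∎

A *box* is a product of bounded intervals of positive length. A function on $\mathbb Z^d$ is *periodic* if it factors through $(\mathbb Z/q\mathbb Z)^d$ for some $q\ge1$.

**Lemma 2 (cancellation).** *Let $f$ be real analytic near the closure of a box $Q\subset\mathbb R^d$, and not a polynomial on $Q$. For every periodic $\psi:\mathbb Z^d\to\mathbb C$,*
$$\sum_{v\in TQ\cap\mathbb Z^d}\psi(v)\,e\big(T^Df(v/T)\big)=o(T^d).$$

*Proof.* For some $i$, the function $\partial_i^{D+1}f$ is not identically zero on $Q$, since otherwise $f$ would be a polynomial. Its zero set in $\overline Q$ is compact and null. Subdivide $Q$ so finely that the boxes whose closures meet this set have total volume below $\varepsilon$. For large $T$, they contribute $O(\varepsilon T^d)$. We may therefore assume that $\partial_i^{D+1}f$ has no zero on $\overline Q$.

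Let $q$ be a period of $\psi$. Split $TQ\cap\mathbb Z^d$ into $O(T^{d-1})$ progressions $z\mapsto v+qz\mathbf e_i$ in the $i$-th coordinate direction, each of length $O(T)$. On each progression $\psi$ is constant, and the $(D+1)$-st derivative of the phase with respect to $z$ has absolute value
$$q^{D+1}T^{-1}\,|\partial_i^{D+1}f|\asymp1/T.$$
By (1) with $\ell=D+1$, the total is $O(T^{d-\eta})$. ∎

Put $M_y=\bigcap_{p\le y}U_p$. This set is periodic and $\Gamma$-invariant, and it contains $M$. Its density tends to $\kappa$ as $y\to\infty$.

**Lemma 3 (sieve).** *If $Q$ is a box with $\overline Q\subset Gv_0$, then*
$$\limsup_{T\to\infty}T^{-d}\,\#\big((M_y\setminus M)\cap TQ\big)\ll_Q1/y.$$

*Proof.* By (C1), we may ignore the non-generic points. Every other point of $M_y\setminus M$ lies outside $U_p$ for some $p>y$. On $TQ$ we have $|\operatorname{Disc}|\ll T^d$. Since $G\to Gv_0$ is a finite covering, only finitely many $\gamma\in\Gamma$ satisfy $\gamma Q\cap Q\ne\emptyset$. So each $\Gamma$-orbit meets $TQ$ in $O_Q(1)$ points. Now sum (C2) over $p>y$. ∎

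### The limit on compact sets

We define a probability measure $\nu$ on $\mathbb T^N$. In case (a), it is Haar measure. In case (b), it is supported on the $n$-torsion points, with
$$\nu(\{x\})=\kappa^{-1}\lim_{y\to\infty}\operatorname{density}\{v\in M_y:\tau(v)=x\}.$$
This limit exists by monotonicity. In both cases $\nu$ is $\mathrm{GL}_N(\mathbb Z)$-invariant. In case (b), this is because (P1) gives $\tau(\gamma v)=\rho(\gamma)\tau(v)$ for $\gamma\in\Gamma$.

We claim that
$$\nu_T:=T^{-d}\sum_{g\in G:\ gv_0\in M}\delta_{(g/T,\;x(g))}\ \longrightarrow\ \kappa\operatorname{vol}\times\nu\tag{3}$$
against compactly supported continuous functions on $G\times\mathbb T^N$.

Approximating by step functions on $G$ and trigonometric polynomials on $\mathbb T^N$, it suffices to test (3) on the functions $\mathbf 1_{\tilde g(Q)}(g)\,e(\xi x)$. Here $\xi\in\mathbb Z^N$, the box $Q$ has closure in $Gv_0$, and $\tilde g$ is an analytic section of $G\to Gv_0$ near $\overline Q$. The $\nu_T$-integral of such a function is
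$$T^{-d}\sum_{v\in M\cap TQ}e(\xi\tau(v))\,e\big(T^Df(v/T)\big),\qquad f(v)=\xi\rho(\tilde g(v))c.$$
By Lemma 3, we may replace $M$ by $M_y$, provided that we let $T\to\infty$ first and $y\to\infty$ afterwards. The coefficient $\psi(v)=\mathbf 1_{M_y}(v)\,e(\xi\tau(v))$ is then periodic.

- In case (a) with $\xi\ne0$, Lemma 1 shows that $f$ is not a polynomial. By Lemma 2, the limit is $0$.
- If $\xi=0$, or in case (b), we have $f=0$. The limit in $T$ is then $\operatorname{vol}(Q)$ times the mean of $\psi$. As $y\to\infty$, this mean tends to $\kappa\int e(\xi x)\,d\nu(x)$.

This proves (3).

### Conclusion

By (C3), $\nu_T(\Omega\times\mathbb T^N)\to\kappa\operatorname{vol}(\Omega)$. This rules out escape of mass. Indeed, choose a continuous $\chi:G\to[0,1]$, compactly supported in the interior of $\Omega$, with $\int\chi\,d\!\operatorname{vol}>\operatorname{vol}(\Omega)-\varepsilon$. By (3) and (C3),
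$$\int(\mathbf 1_\Omega-\chi)\,d\nu_T\le\kappa\varepsilon+o(1).$$
Hence (3), restricted to $\Omega\times\mathbb T^N$, holds against all bounded continuous functions.

Normalize these restricted measures to have mass one, and push them forward by the continuous map $(th,x)\mapsto[\rho(h),x]$. By (2), the left side becomes the measure in the theorem, with $X=T^d$.

Since $\rho(H)=\mathrm{SL}^\pm_N(\mathbb R)$, the map $\rho$ carries the invariant probability measure on $\Gamma\backslash H$ to the one on $\mathrm{GL}_N(\mathbb Z)\backslash\mathrm{SL}^\pm_N(\mathbb R)$. As $\nu$ is $\mathrm{GL}_N(\mathbb Z)$-invariant, the right side becomes the probability measure on $Y$ induced by $\mathrm{Haar}\times\nu$. In case (a), this is $m_Y$.

In case (b), recall that $\mathrm{SL}_N(\mathbb Z)$ is transitive on the points of $\mathbb T^N$ of any given exact order $j$. So $\nu$ is a convex combination, over $j\mid n$, of the uniform measures on these sets. Since $Y_j=\{[B,x]:x\text{ has order }j\}$, the $j$-th uniform measure gives $m_j$. Finally, $q_E(\mathcal O)\in Y_j$ exactly when $\operatorname{Tr}\mathcal O=(n/j)\mathbb Z$. The sets $Y_j$ with $j\mid n$ are closed and disjoint, and together they contain every $q_E(\mathcal O)$. The weights are therefore the stated proportions. ∎

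## 4. The conventions of [Y1]

**The exceptional hyperplane.** In [Y1], the excluded hyperplane is $V_0=1^\perp$. This equals $\ker\operatorname{Tr}$ when $rs=0$. It does so in every signature if the complex coordinates have weight $2$ in the inner product, as in [BH]. With the unweighted inner product and $rs\ne0$, the two hyperplanes differ. Part (b) then shows that $\ker\operatorname{Tr}$ is the one that must be excluded, while $V_0$ falls under part (a). Our theorem gives the limit for every $E$.

**The choice of embeddings.** The lattice of a field depends on an ordering of its embeddings and on the choice of one embedding from each conjugate pair. The precise form of Yifrach's theorem [Y1, Theorem 2.7] sums over the orderings. We also average over the conjugates.

No smaller subgroup $\Sigma\subsetneq\operatorname{Aut}A$ suffices if the remaining choices are arbitrary. To see this, note that no nontrivial automorphism of $A$ acts on $A/\mathbb R1$ as a scalar. A generic homothety class of lattices in $A/\mathbb R1$ therefore has an open neighbourhood $W$ whose $\operatorname{Aut}A$-translates are disjoint. At most one lattice of each field lies over $W$. For each field, we can thus choose a $\Sigma$-orbit of lattices avoiding $W$. Since $q_E$ preserves the homothety class in $A/\mathbb R1$, these choices do not equidistribute.

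The version with one lattice per field, as worded in [Y1, Theorems 1.4 and 1.5], holds for almost every choice. Choose the isomorphisms $F\otimes\mathbb R\cong A$ independently and uniformly at random. Apply the strong law of large numbers for bounded independent variables to each function in a countable dense subset of $C_c(Y)$. Almost surely, the resulting measures have the limits given in the theorem.

## References

[B1] M. Bhargava, *Higher composition laws III: The parametrization of quartic rings*, Ann. of Math. 159 (2004), 1329–1360.

[B2] M. Bhargava, *Higher composition laws IV: The parametrization of quintic rings*, Ann. of Math. 167 (2008), 53–94.

[B3] M. Bhargava, *The density of discriminants of quartic rings and fields*, Ann. of Math. 162 (2005), 1031–1063.

[B4] M. Bhargava, *The density of discriminants of quintic rings and fields*, Ann. of Math. 172 (2010), 1559–1591.

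[BH] M. Bhargava and P. Harron, *The equidistribution of lattice shapes of rings of integers in cubic, quartic, and quintic number fields*, Compos. Math. 152 (2016), 1111–1120; arXiv:1309.2025.

[BSW] M. Bhargava, A. Shankar and X. Wang, *Geometry-of-numbers methods over global fields I: Prehomogeneous vector spaces*, arXiv:1512.03035.

[DF] B. N. Delone and D. K. Faddeev, *The Theory of Irrationalities of the Third Degree*, Transl. Math. Monographs 10, Amer. Math. Soc., 1964.

[DH] H. Davenport and H. Heilbronn, *On the density of discriminants of cubic fields II*, Proc. Roy. Soc. London Ser. A 322 (1971), 405–420.

[Te] D. Terr, *The distribution of shapes of cubic orders*, Ph.D. thesis, University of California, Berkeley, 1997.

[Ti] E. C. Titchmarsh, *The Theory of the Riemann Zeta-Function*, 2nd ed., Oxford University Press, 1986.

[WY] D. J. Wright and A. Yukie, *Prehomogeneous vector spaces and field extensions*, Invent. Math. 110 (1992), 283–314.

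[Y1] Y. Yifrach, *The equidistribution of grids of rings of integers in number fields of degrees 3, 4 and 5*, Combinatorics and Number Theory 15 (2026), 43–72; arXiv:2201.10942.

[Y2] Y. Yifrach, *A note on Weyl's equidistribution theorem*, arXiv:2201.07138.
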